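\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\cc}{{\mathcal{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bdy}{{\partial}}
\newcommand{\lift}[1]{{\widetilde{#1}}}
\newcommand{\lmin}{{\ell_{\min}}}
\newcommand{\lmax}{{\ell_{\max}}}
\renewcommand{\setminus}{{\smallsetminus}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[Free Generators versus Geodesics]{Free Generators versus
Geodesics in the Curve Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If curves $x$ and $y$ fill a closed surface then the arcs of $y$
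determine finitely many free bases for the fundamental group of the
complement of $x$.  Hempel asked whether some element of such a basis
is closer to $y$, in the curve complex, than $x$ is.  Failing that, he
asked how long a word is needed.  We show that the first answer is no
and we determine the required length up to universal constants.  It is
linear in the genus for the best basis and can be quadratic for the
worst.
\end{abstract}
\maketitle

\section{Introduction}

This paper compares two ways of stepping from one curve in a surface
towards another: the step suggested by their pattern of intersection
and the step taken by a geodesic in the curve complex.

Throughout, $S$ is a closed orientable surface of genus $g \geq 2$.
Let $x$ and $y$ be curves at distance $n \geq 3$ in the curve complex.
A {\em first step} from $x$ to $y$ is a curve which is disjoint from
$x$ and has distance $n - 1$ from $y$.  When $S$ is cut along $x$ the
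arcs of $y$ fall into parallel families, called {\em stacks}.  A set of
stacks which cuts the result into a disk is dual to a free basis for
its fundamental group.  Such a basis, and each of its elements, is said
to be {\em $y$-determined}.  (Section~\ref{Background} has the full
definitions.)

In the problem list of the 2005 Haifa workshop on Heegaard splittings
J.~Hempel asks for an easy way to find a first step, and he proposes
the $y$-determined free generators as candidates.  Is one of them
always a first step, and does every $y$-determined basis contain
one~\cite[Question~3.2]{Gordon07}?  If this cannot be established, how
far must one search, in terms of word length in such a
basis~\cite[Question~3.3]{Gordon07}?  We answer both questions.

\vspace{2mm}
\noindent
{\bf Corollary~\ref{NoGenerator}.}
{\em For every $g \geq 14$ and $n \geq 3$ there are nonseparating
curves $x$ and $y$, at distance $n$, such that no $y$-determined free
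generator is closer to $y$ than $x$ is.}
\vspace{1mm}

On the other hand, Hempel's proposal is correct up to bounded
multiplicity, provided that the basis is well chosen.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Uniform}.}
{\em There is a constant $K$, independent of $S$, $x$, and $y$, such
that in some $y$-determined basis some first step uses each generator
at most $K$ times.}
\vspace{1mm}

Let $\lmin(g, n)$ be the word length needed to be sure of finding a
first step when we may choose the basis.  Let $\lmax(g, n)$ be the
length needed when the basis is chosen for us.

\vspace{2mm}
\noindent
{\bf Corollary~\ref{WordLength}.}
{\em Up to universal multiplicative constants, $\lmin(g, n)$ equals $g$
and $\lmax(g, n)$ equals $g \cdot \min\{g, n\}$.}
\vspace{1mm}

Finite lists of candidates for a first step go back to
J.~Leasure~\cite{Leasure02} and K.~Shackleton~\cite{Shackleton12}.  For
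tight geodesics R.~Webb~\cite{Webb15} gave bounds which are exponential
in the genus.  The work closest to ours is that of J.~Birman,
D.~Margalit, and W.~Menasco~\cite{BMM16}.  They find a first step which
meets every arc disjoint from $y$, in the complement of $x$, at most
$n - 1$ times.  X.~Jin and Menasco~\cite{JinMenasco20} later gave a
bound depending only on the genus.  Our examples show that $n - 1$ is
optimal for every $n \geq 3$, once the genus is large, and that a bound
depending only on the genus must grow linearly.  So
Theorem~\ref{Uniform}, where neither distance nor genus appears, cannot
hold for all such arcs at once.

Theorem~\ref{Uniform} rests on the following fact.  After a universal
number of steps every vertex of a geodesic from $x$ to $y$ has so many
stacks in common with $y$ that these fill the complement of $x$.  To
prove this we let an interval sweep across $x$ and, at a well-chosen
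intermediate stage, fold a long arc into a train track.  The argument
is a relative of the nesting lemma of H.~Masur and
Y.~Minsky~\cite{MasurMinsky99}.  As in the papers of
T.~Aougab~\cite{Aougab13} and B.~Bowditch~\cite{Bowditch14}, the
constants are uniform because curves whose intersection number is
comparable to the genus are uniformly close.

Here is an outline.  Section~\ref{Background} collects definitions and
the theorems we quote.  Section~\ref{MainTheorems} states our two
theorems and deduces the answers to Hempel's questions.
Theorem~\ref{Uniform} is proved in Section~\ref{AnalyzingReturns}.
Section~\ref{Diagrams} shows how to turn a sequence of chord diagrams
into a geodesic which is the only one joining its ends.
Section~\ref{ProvingExamples} uses this to build the examples and
closes with some questions.

\section{Background material}
\label{Background}

We fix terminology here and record the results needed from the
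literature.  For more on the curve complex
see~\cite{MasurMinsky99} and~\cite{MasurMinsky00}.

\subsection{The curve complex}

A {\em curve} is an essential simple closed curve in $S$.  The vertices
of the curve complex $\cc(S)$ are the isotopy classes of curves, and
two are joined by an edge when they have disjoint representatives.
Write $d(a, b)$ for the distance in the one-skeleton and $i(a, b)$ for
geometric intersection number.  Transverse curves are in {\em minimal
position} exactly when any two of their lifts to the universal cover
meet at most once.

\begin{lemma}
\label{Close}
Let $a$ and $b$ be curves.
\begin{enumerate}
\item
If both lie in a connected graph $\Theta \subset S$ with
$\chi(\Theta) \geq 2 - 2g$ then $d(a, b) \leq 2$.
\item
If $i(a, b) \leq 12g$ then $d(a, b) \leq 10$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) some component of $S \setminus \Theta$ is not a disk.  It has
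positive genus or more than one boundary component.  As $\Theta$ is
connected, in either case it contains a curve which does not separate
$S$.

For (2) we use the surgery of~\cite[Lemma~2.1]{Hempel01}.  Put $a$ and
$b$ in minimal position and suppose $i(a, b) \geq 2$.  Let $\beta$ be
an arc of $b$ joining consecutive points of $a \cap b$.  Close it up by
whichever arc of $a \setminus \bdy\beta$ meets $b$ less often.  This
gives a curve $a'$ with $i(a', b) \leq i(a, b)/2$.  Applying (1) to
$a \cup \beta$ gives $d(a, a') \leq 2$.  After at most four surgeries
the intersection number is at most $3g/4 \leq 2g - 2$, and (1) finishes
the proof.
\end{proof}

\subsection{Stacks and bases}

Fix a curve $x$ and let $S_x$ be the compact surface obtained by
cutting $S$ along $x$.  Isotopies of arcs in $S_x$ may slide endpoints
along the boundary.  A family of disjoint essential arcs {\em fills}
$S_x$ if it cuts $S_x$ into disks.

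\begin{define}
Put a curve $y$ in minimal position with $x$.  The {\em stacks} of $y$
are the isotopy classes of the arcs of $y$ in $S_x$.  A {\em reference
arc} is an essential arc of $S_x$ which is disjoint from $y$.
\end{define}

Every stack is represented by a reference arc.  Suppose now that
$d(x, y) \geq 3$.  Then the stacks of $y$ fill $S_x$, so $S_x$
deformation retracts to their dual graph.

\begin{define}
A {\em $y$-determined basis} is a set $B$ of stacks of $y$ which cuts
each component of $S_x$ into a single disk.  The {\em length} of a
curve $z \subset S_x$ is
$$|z|_B = \sum_{\beta \in B} i(z, \beta).$$
A {\em $y$-determined free generator} is a curve having length one in
some $y$-determined basis.
\end{define}

These are Hempel's notions.  The stacks outside of $B$ are dual to a
maximal tree in each component of the dual graph.  The stacks in $B$
are dual to free generators of the fundamental group, and $|z|_B$ is
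the length of the cyclically reduced word representing $z$.  Each
component of $S_x$ contains at most $2g - 1$ elements of $B$.

\begin{lemma}
\label{LengthBounds}
Let $B$ be a $y$-determined basis and let $z \subset S_x$ be a curve.
\begin{enumerate}
\item
Every reference arc $\alpha$ satisfies $i(z, \alpha) \leq |z|_B$.
\item
Let $\alpha_1, \ldots, \alpha_k$ be disjoint reference arcs, each in
minimal position with $z$ and meeting it twice.  Let $\Theta$ be the
union of $z$ with the $k$ subarcs which join these pairs of points.  If
$S \setminus \Theta$ is connected then $|z|_B \geq k + 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize $B$ by arcs which miss the given reference arcs, with all arcs
in minimal position with $z$.  Cutting along $B$ turns $z$ into $|z|_B$
chords of a disk.  Each meets $\alpha$ at most once, proving (1).

In (2) the graph $\Theta$ misses every arc of $B$ that $z$ misses.  So
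the image of $H_1(\Theta; \ZZ/2)$ in $H_1(S; \ZZ/2)$ lies in the span
of those generators which occur in $z$.  No subgraph of $\Theta$
separates $S$, so this image has dimension $k + 1$.
\end{proof}

The following is a consequence of the existence of efficient
geodesics~\cite[Theorem~1.1]{BMM16}.

\begin{theorem}[Birman-Margalit-Menasco]
\label{Efficient}
If $d(x, y) = n \geq 3$ then there is a first step $z$ from $x$ to $y$
with $i(z, \alpha) \leq n - 1$ for every reference arc $\alpha$.
\end{theorem}

\subsection{Returns}

We continue to keep $x$ fixed.

\begin{define}
A {\em return} is an embedded arc $\sigma \subset S$, transverse to
$x$, together with an arc $J \subset x$ such that
\begin{itemize}
\item
$\sigma \cap J = \bdy\sigma = \bdy J$ and
\item
$x$ cuts $\sigma$ into essential arcs of $S_x$.
\end{itemize}
The isotopy classes of these arcs are the {\em stacks} of $\sigma$.
The {\em loop} of $\sigma$ is $\hat\sigma = \sigma \cup J$.  The {\em
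depth} of $\sigma$ is $d(x, \hat\sigma)$.
\end{define}

A lift of $\sigma$ meets each lift of $x$ at most once, so $\hat\sigma$
is indeed essential.  When $y$ is in minimal position with $x$, the
loops of returns contained in $y$ are the {\em bicorn curves} of
P.~Przytycki and A.~Sisto.  They prove
in~\cite[Section~2]{PrzytyckiSisto17} that bicorns satisfy the
criterion of~\cite[Proposition~3.1]{Bowditch14} with constants
independent of $S$.  Hence bicorns lie at uniformly bounded Hausdorff
distance from geodesics.  They also count $x$ and $y$ as bicorns, but
by Lemma~\ref{Close} each of these is within distance two of the loop
of a return.  So we have:

\begin{theorem}[Przytycki-Sisto]
\label{Bicorns}
There is a positive integer $\delta$, independent of $S$, with the
following property.  If $d(x, y) \geq 3$ then every vertex of every
geodesic from $x$ to $y$ is within distance $\delta$ of the loop of
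some return contained in $y$.
\end{theorem}

\subsection{Subsurface projections}

Let $Y \subset S$ be a connected proper subsurface with essential
boundary and genus at least two.  A curve {\em cuts} $Y$ if it cannot
be isotoped off of $Y$.  When $a$ and $b$ both cut $Y$ let $d_Y(a, b)$
be the diameter of the union of their projections to $\cc(Y)$.  This
satisfies the triangle inequality.  We need the bounded geodesic image
theorem~\cite[Theorem~3.1]{MasurMinsky00}.

\begin{theorem}[Masur-Minsky]
\label{BoundedImage}
There is a constant $M$, depending at most on $S$, such that if every
vertex of a geodesic from $a$ to $b$ cuts $Y$ then $d_Y(a, b) \leq M$.
\end{theorem}

Two multicurves in $Y$, in minimal position, {\em fill} $Y$ if they cut
it into disks and boundary-parallel annuli.  The next statement
combines R.~Penner's construction~\cite{Penner88}
with~\cite[Proposition~4.6]{MasurMinsky99}.

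\begin{theorem}
\label{Penner}
Suppose the multicurves $e$ and $b$ fill $Y$.  Let $\psi$ be the
product of the right Dehn twist about $e$ and the left Dehn twist about
$b$.  Then $\psi$ is pseudo-Anosov on $Y$, and
$d_Y(c, \psi^t(c)) \to \infty$ as $t \to \infty$ for every vertex $c$
of $\cc(Y)$.
\end{theorem}

\section{Main theorems and corollaries}
\label{MainTheorems}

Our upper bounds come from the following result.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Uniform}.}
{\em Let $K = 23\delta + 24$.  If $d(x, y) \geq 3$ then there are a
first step $z$ and a $y$-determined basis $B$ such that
$i(z, \beta) \leq K$ for every $\beta \in B$.}
\vspace{1mm}

The lower bounds come from three families of examples.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Examples}.}
{\em Fix $n \geq 3$.  In each case below there are nonseparating curves
$x$ and $y$ at distance $n$, joined by just one geodesic, whose first
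step $z$ has the stated property.
\begin{enumerate}
\item
If $2 \leq h \leq n - 1$ and $g \geq 2h + 10$: some reference arc
$\alpha$ has $i(z, \alpha) = h$.
\item
If $k \geq 1$ and $g \geq 20k + 2$: every $y$-determined basis $B$ has
$|z|_B \geq k + 1$.
\item
If $1 \leq h \leq \min\{n - 2, 2k\}$ and $g \geq 12k + 2$: some
$y$-determined basis $B$ has $|z|_B \geq hk$.
\end{enumerate}}
\vspace{1mm}

Both parts of Hempel's Question~3.2 therefore have negative answers.

\begin{corollary}
\label{NoGenerator}
For every $g \geq 14$ and $n \geq 3$ there are nonseparating curves $x$
and $y$, at distance $n$, such that no $y$-determined free generator is
closer to $y$ than $x$ is.
\end{corollary}

\begin{proof}
Take $h = 2$ in Theorem~\ref{Examples}(1).  By
Lemma~\ref{LengthBounds}(1) the only first step has length at least two
in every $y$-determined basis.
\end{proof}

We turn to Question~3.3.  Given $x$, $y$, and $B$ let $\ell(x, y, B)$
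be the least value of $|z|_B$ among first steps $z$.  Set
$$\lmin(g, n) = \max_{x, y} \, \min_B \, \ell(x, y, B),
\qquad
\lmax(g, n) = \max_{x, y} \, \max_B \, \ell(x, y, B),$$
where $x$ and $y$ range over all pairs at distance $n$.

\begin{corollary}
\label{WordLength}
For all $g \geq 2$ and $n \geq 3$,
$$\frac{1}{25} \leq \frac{\lmin(g, n)}{g} \leq 2K
\qquad \mbox{and} \qquad
\frac{1}{400} \leq \frac{\lmax(g, n)}{g \cdot \min\{g, n\}} \leq 4K.$$
\end{corollary}

\begin{proof}
The first step and basis given by Theorem~\ref{Uniform} satisfy
$|z|_B \leq K(2g - 1)$.  This bounds $\lmin$ from above.  By
Lemma~\ref{LengthBounds}(1) the same curve meets every stack of $y$ at
most $2Kg$ times.  The first step given by Theorem~\ref{Efficient}
meets every stack fewer than $n$ times.  So one of these two has length
at most $2g \cdot \min\{2Kg, n\}$ in every basis.  This bounds $\lmax$
from above.

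Every length is at least one.  So for the lower bound on $\lmin$ we may
assume $g > 25$.  Apply Theorem~\ref{Examples}(2) with
$k = \lfloor (g - 2)/20 \rfloor$.  Then
$k + 1 \geq (g - 1)/20 \geq g/25$.

Similarly, for the lower bound on $\lmax$ we may assume $g > 20$.
Apply Theorem~\ref{Examples}(3) with $k = \lfloor (g - 2)/12 \rfloor$
and $h = \min\{n - 2, 2k\}$.  Then $k \geq g/25$ and
$h \geq \frac{2}{25} \min\{g, n\}$.
\end{proof}

\begin{remark}
Taking $h = n - 1$ in Theorem~\ref{Examples}(1) shows that
Theorem~\ref{Efficient} is sharp whenever $g \geq 2n + 8$.  The proof
just given shows that $n - 1$ may be replaced there by $2Kg$.  By
Theorem~\ref{Examples}(1), for $g \geq 14$ no bound independent of $n$
can be smaller than $\lfloor g/2 \rfloor - 5$.
\end{remark}

\section{Analyzing returns}
\label{AnalyzingReturns}

The plan for Theorem~\ref{Uniform} is this.  A vertex $w$ of a geodesic
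from $x$ to $y$ is near the loop of a return in $y$.  We hand that
return from curve to curve along a short path ending at $w$.  Each time
it loses a bounded amount of depth and gains no new stacks.  If $w$ is
far enough from $x$ then the surviving stacks contain a basis.  We then
apply Theorem~\ref{Efficient} to $x$ and $w$, rather than to $x$ and
$y$.  A single handover is the content of the next lemma.

\begin{lemma}
\label{Handover}
Suppose $\sigma$ is a return of depth $D \geq 23$.  Suppose $v$ is a
curve which is disjoint from $\sigma$ and in minimal position with $x$.
Then $v$ contains a return of depth at least $D - 22$, all of whose
stacks are stacks of $\sigma$.
\end{lemma}

\begin{proof}
Let $J \subset x$ be the arc which closes up $\sigma$.  If
$I \subset x$ is an arc containing $J$ then $I$ cuts $\sigma$ into
subarcs, called the {\em pieces} for $I$.  Each piece, together with
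the part of $I$ between its endpoints, is a return.

\begin{claim}
\label{GoodInterval}
There is an arc $I$, with $J \subset I \subset x$ and
$\bdy I \cap \sigma = \emptyset$, such that every piece has depth at
least $D - 22$ and some piece has depth at most $D - 21$.
\end{claim}

\begin{proof}
Choose arcs $J \subset I_0 \subset \cdots \subset I_r \subset x$, with
endpoints off of $\sigma$, so that $I_t$ contains exactly $t + 2$
points of $\sigma$ and $I_r$ contains all of $\sigma \cap x$.  A piece
for $I_t$ is a union of at most two pieces for $I_{t+1}$.  So its loop,
and the loop of any piece for $I_{t+1}$, lie in the union of $I_{t+1}$
with at most three pieces.  This graph has Euler characteristic at
least $-2$.  By Lemma~\ref{Close}(1) the two depths differ by at most
two.

The only piece for $I_0$ is $\sigma$, of depth $D$.  A piece for $I_r$
meets $x$ only at its endpoints, so has depth at most two by
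Lemma~\ref{Close}(1).  Let $I$ be the first $I_t$ having a piece of
depth at most $D - 21$.
\end{proof}

Fix this arc $I$.

\begin{claim}
\label{ManyCrossings}
Every curve $c$ which is disjoint from $\sigma$ and transverse to $I$
meets $I$ more than $12g$ times.
\end{claim}

\begin{proof}
Let $\alpha$ be a piece of depth at most $D - 21$.  Both $\hat\alpha$
and $\hat\sigma$ lie in $\sigma \cup I$.  If the claim failed then each
would meet $c$ at most $12g$ times.  Lemma~\ref{Close}(2) would give
$d(\hat\alpha, \hat\sigma) \leq 20$, although their distances from $x$
differ by at least $21$.
\end{proof}

Slit $S$ open along $I$.  The resulting surface has Euler
characteristic $1 - 2g$ and one boundary component.  On this boundary
mark the two endpoints of $I$.  The pieces become disjoint properly
embedded arcs and these cut the surface into {\em regions}.  The
boundary of a region $R$ alternates between pieces and arcs of the
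slit, say with $s(R)$ of each.  Then
$$\sum_R \left( \frac{s(R)}{2} - \chi(R) \right) = 2g - 1.$$
No region is a disk with $s(R) = 1$, as loops of returns are essential.
Call $R$ a {\em rectangle} if it is a disk with $s(R) = 2$ and contains
neither marked point.  Call a component of $I \setminus \sigma$ a {\em
gap} if there is no rectangle on either side of it.

There are at most two disks with $s(R) = 2$ which are not rectangles.
Every other non-rectangular region contributes at least $s(R)/6$ to the
sum above.  So the number of gaps is at most $4 + 6(2g - 1) < 12g$.

\begin{claim}
\label{MeetsRectangle}
The curve $v$ meets a rectangle.
\end{claim}

\begin{proof}
Suppose not.  Then $v$ meets $I$ only in gaps.  Among all curves which
miss $\sigma$, are transverse to $I$, and meet $I$ only in gaps, let
$c$ be one meeting $I$ the fewest times.  By Claim~\ref{ManyCrossings}
it meets some gap twice.  Let $\eta$ be a subarc of that gap joining
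adjacent points of $c$.  The endpoints of $\eta$ divide $c$ into arcs
$c_1$ and $c_2$.  At least one of the simple loops $c_1 \cup \eta$,
$c_2 \cup \eta$ is essential.  After a small isotopy near $\eta$ this
loop contradicts the choice of $c$.
\end{proof}

Let $\sigma'$ be an arc of intersection of $v$ with a rectangle.  It
joins the two sides lying in $I$, because a lift of $v$ meets no lift
of $x$ twice.  Its interior misses $I$, and its endpoints are distinct
points of $S$ by Claim~\ref{ManyCrossings}.  So $\sigma'$, closed up
along $I$, is a return.

Let $\alpha$ be a piece in the boundary of the same rectangle.  The
loops of $\sigma'$ and $\alpha$ are homotopic, so $\sigma'$ has depth
at least $D - 22$.  Also, $\sigma'$ and $\alpha$ have lifts which begin
on a common lift of $x$ and end on a common lift of $x$.  Neither meets
any lift of $x$ twice.  Hence they cross the same lifts of $x$, in the
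same order.  It follows that $\sigma'$ and $\alpha$ have the same
stacks.
\end{proof}

\begin{proposition}
\label{CommonStacks}
Suppose $w$ is a vertex of a geodesic from $x$ to $y$, with
$d(x, w) \geq 23\delta + 25$.  Then the stacks common to $w$ and $y$
fill $S_x$.
\end{proposition}

\begin{proof}
Put $y$ in minimal position with $x$.  By Theorem~\ref{Bicorns} there
is a return $\sigma \subset y$ with $d(\hat\sigma, w) \leq \delta$.
Choose one meeting $x$ the fewest times, and let $J$ be the arc closing
it up.  The depth of $\sigma$ is at least $22\delta + 25$.  So, by
Lemma~\ref{Close}(2), $x$ cuts $\sigma$ into more than two arcs.

We first find a copy $v_0$ of $\hat\sigma$ which misses $\sigma$ and is
in minimal position with $x$.  It will be a boundary component of a
thin annulus about $\hat\sigma$.  If the ends of $\sigma$ approach $x$
from opposite sides then either component will do, since each of its
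arcs in $S_x$ is isotopic to an arc of $\sigma$.  Otherwise take the
component which does not cross $x$ near $J$.  Its arcs are isotopic to
arcs of $\sigma$, except for one which follows the last arc of
$\sigma$, then $J$, then the first arc of $\sigma$.  Suppose this one
cuts a disk off of $S_x$.  That disk contains no other arc of $v_0$, as
the others are essential.  So deleting the first and last arcs of
$\sigma$ leaves a shorter return with an isotopic loop.  This is
contrary to the choice of $\sigma$.  Thus $v_0$ is in minimal position
with $x$.

Let $v_0, v_1, \ldots, v_r = w$ be a path in $\cc(S)$ with
$r \leq \delta$.  Choose a hyperbolic metric in which $x$ and $v_0$ are
geodesic and make all of the $v_j$ geodesic.  Apply
Lemma~\ref{Handover} to $\sigma$ and $v_0$, then to the resulting
return and $v_1$, and so on.  After $r + 1$ applications we have a
return $\sigma' \subset w$ of depth at least
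$$22\delta + 25 - 22(\delta + 1) = 3.$$
Its stacks are stacks of both $w$ and $y$.  If they did not fill $S_x$
then some curve would miss $x \cup \sigma'$, and the depth of $\sigma'$
would be at most two.
\end{proof}

\begin{theorem}
\label{Uniform}
Let $K = 23\delta + 24$.  If $d(x, y) \geq 3$ then there are a first
step $z$ and a $y$-determined basis $B$ such that $i(z, \beta) \leq K$
for every $\beta \in B$.
\end{theorem}

\begin{proof}
If $d(x, y) \leq K + 1$ then Theorem~\ref{Efficient} gives the
conclusion for every basis.  Otherwise choose a geodesic from $x$ to
$y$ and let $w$ be its vertex at distance $K + 1$ from $x$.  By
Proposition~\ref{CommonStacks} the stacks common to $w$ and $y$ fill
$S_x$.  In each component of $S_x$ discard those dual to a maximal tree
of their dual graph.  What remains is a $y$-determined basis $B$
consisting of stacks of $w$.

Theorem~\ref{Efficient} provides a first step $z$ from $x$ to $w$ which
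meets every stack of $w$ at most $K$ times.  As $w$ lies on a geodesic
from $x$ to $y$, this is also a first step from $x$ to $y$.
\end{proof}

\section{Chord diagrams and their realizations}
\label{Diagrams}

This section builds geodesics whose vertices meet a fixed disk in a
prescribed pattern.  We extend a geodesic one vertex at a time, using
Theorem~\ref{BoundedImage} to rule out shortcuts.  That technique is
taken from A.~Ido, Y.~Jang, and T.~Kobayashi~\cite{IJK14}.  The extra
difficulty here is that the pattern must survive when the curves are
put in minimal position.

Fix a closed disk $\Pi \subset S$ and a lift $\lift\Pi$ to the
universal cover.  A {\em chord} is a properly embedded arc in $\Pi$.  A
{\em diagram} is a nonempty finite set of disjoint chords.  If a curve
meets $\Pi$ in a diagram then each chord determines a lift of the
curve, passing through $\lift\Pi$.  This is the {\em line} of the
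chord.

\begin{define}
A sequence of diagrams $C_0, \ldots, C_N$ is {\em interlaced} if
\begin{itemize}
\item
no two of the chords share an endpoint,
\item
consecutive diagrams are disjoint, and
\item
for $2 \leq j \leq N$ each component of $\Pi \setminus C_j$ contains at
most one chord of $C_{j-1}$.
\end{itemize}
\end{define}

\begin{proposition}
\label{Realization}
Suppose $C_0, \ldots, C_N$ is interlaced, each diagram has at most $m$
chords, and $C_N$ has $r$ chords.  If $g \geq 2m + 8r + 2$ then there
are curves $x_0, \ldots, x_N$, with $x_j \cap \Pi = C_j$, such that:
\begin{enumerate}
\item
The curves $x_j$ and $x_{j+1}$ are disjoint, and the complement of
$\Pi \cup x_j \cup x_{j+1}$ is connected and has positive genus.
\item
The sequence is the only geodesic from $x_0$ to $x_N$.
\item
If a chord of $C_j$ and a chord of $C_N$ have linked endpoints in
$\bdy\Pi$ then their lines have linked endpoints in the circle at
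infinity.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section.

\subsection{Sparse sets}

Let $G$ be a connected set obtained from $\Pi$ by attaching a finite
graph.  We require that the graph meets $\Pi$ only in $\bdy\Pi$, at
vertices of valence one.  Call $G$ {\em sparse} if $S \setminus G$ is
connected and has positive genus.  This property passes to subsets of
the same form.  We use three standard facts about a sparse set $G$ with
$\pi_1(G)$ nontrivial.

\begin{itemize}
\item[(S1)]
The group $\pi_1(G)$ injects into $\pi_1(S)$.  Loops in $G$ which are
freely homotopic in $S$ are freely homotopic in $G$.
\item[(S2)]
Consider rays in the preimage of $G$ which leave $\lift\Pi$ at distinct
points and never backtrack.  They converge to distinct points at
infinity, in the same cyclic order as their starting points.
\item[(S3)]
The genus of $S \setminus G$ is at least $g - (1 - \chi(G))$.
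\end{itemize}

The first two hold because the complement of a regular neighborhood of
$G$ is neither a disk nor an annulus.  The third is a count of Euler
characteristics.

In a connected surface of positive genus there is a nonseparating
curve, and any two boundary points are joined by a nonseparating arc.
Cutting along either lowers the genus by at most one.  So we may add
circles, and arcs with prescribed endpoints, while keeping the
complement connected.  Each costs at most one unit of genus.  In
particular a diagram with $m$ chords can be completed to a single curve
by adding $m$ arcs.

If a curve $a$ meets $\Pi$ in a diagram let $Q(a)$ be the union of
$\Pi$ with thin bands along the arcs of $a \setminus \Pi$.

\begin{lemma}
\label{Rigid}
Suppose $a$ and $b$ are disjoint curves meeting $\Pi$ in diagrams, and
$\Pi \cup a \cup b$ is sparse.  Let $c \subset Q(a)$ be a curve.
\begin{enumerate}
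\item
The curve $c$ is not isotopic into $Q(b)$.
\item
Suppose each component of $\Pi \setminus b$ contains at most one chord
of $a$.  If $i(c, b) = 0$ then $c$ is isotopic to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fundamental group of $\Pi \cup a \cup b$ is the free product of
those of $Q(a)$ and $Q(b)$.  So (1) follows from (S1).

For (2), write $c$ as a cyclically reduced word in the arcs of
$a \setminus \Pi$.  Between consecutive letters $c$ crosses $\Pi$,
joining two distinct points of $a \cap \bdy\Pi$.  Suppose that, at some
crossing, these points lie on different chords of $a$.  Then a chord of
$b$ separates them.  By (S2) a lift of $c$ and a lift of $b$ have
linked endpoints, so $i(c, b) > 0$.  Therefore $c$ always follows the
chords of $a$ and is homotopic to a power of $a$.  Being simple, it is
isotopic to $a$.
\end{proof}

\subsection{Fences}

We now introduce the device which will ensure conclusion (3).  For each
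endpoint $p$ of a chord of $C_N$ choose points $p^-, p^+ \in \bdy\Pi$,
one on each side of $p$.  Choose them so that the short arcs
$[p^-, p^+]$ are disjoint and contain no other endpoint of any chord of
the sequence.

\begin{define}
A {\em fence} $F$ consists of a curve $e$ disjoint from $\Pi$, together
with disjoint arcs running from the $4r$ points $p^\pm$ to $e$.  These
arcs are the {\em posts}.  We require that their interiors miss
$\Pi \cup e$ and that $\Pi \cup F$ is sparse.
\end{define}

Let $q$ be one of the points $p^\pm$.  Lift the post at $q$ so that it
starts on $\lift\Pi$.  It ends on a lift $e(q)$ of $e$.  Let $U_F(q)$
be the closed interval at infinity which $e(q)$ cuts off from
$\lift\Pi$.  By (S2) these intervals are disjoint and have the same
cyclic order as the points $q$.

Suppose that $x_N$ has been chosen.  For each endpoint $p$ of a chord
of $C_N$ let $\xi_p$ be the corresponding endpoint at infinity of its
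line.

\begin{define}
The fence $F$ {\em guards} $x_N$ if the intervals $U_F(p^\pm)$ and the
points $\xi_p$ are disjoint, and have the same cyclic order as the
points $p^\pm$ and $p$ in $\bdy\Pi$.
\end{define}

\begin{lemma}
\label{Guarding}
Suppose $F$ guards $x_N$.  Suppose $j < N$, the curve $x_j$ meets $\Pi$
in $C_j$ and misses $F$, and $\Pi \cup x_j \cup F$ is sparse.  Then
conclusion (3) of Proposition~\ref{Realization} holds for $j$.
\end{lemma}

\begin{proof}
The lines of $C_j$ cross no lift of $e$.  So by (S2) their endpoints
miss the intervals $U_F(p^\pm)$, and are ordered relative to those
intervals as in $\bdy\Pi$.  In particular no such endpoint lies in the
space between $U_F(p^-)$ and $U_F(p^+)$ which contains $\xi_p$.  Hence
these endpoints and the points $\xi_p$ also have the cyclic order seen
in $\bdy\Pi$.
\end{proof}

\subsection{The induction}

Write $y = x_N$.  We choose the curves in descending order so that, for
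each $j < N$:
\begin{itemize}
\item[($a_j$)]
The curves $x_j$ and $x_{j+1}$ are disjoint and
$\Pi \cup x_j \cup x_{j+1}$ is sparse.
\item[($b_j$)]
Some fence $F_j$, disjoint from $x_j$, guards $y$, and
$\Pi \cup x_j \cup F_j$ is sparse.
\item[($c_j$)]
Every curve $c \subset Q(x_j)$ has $d(c, y) \geq N - j$.  When equality
holds, every geodesic from $c$ to $y$ has $x_{j+1}$ as its second
vertex.
\end{itemize}
These imply Proposition~\ref{Realization}.  Indeed, ($a_j$) is
conclusion (1).  It follows that $d(x_j, y) \leq N - j$, and then the
statements ($c_j$) give conclusion (2).  Conclusion (3) follows from
($b_j$) and Lemma~\ref{Guarding}.  Note also that if $j \geq 1$ then,
by Lemma~\ref{Rigid}(2), equality holds in ($c_j$) only for $c = x_j$.

To start, complete $C_N$ and $C_{N-1}$ to disjoint curves and add a
fence disjoint from both, keeping the complement connected.  This costs
at most $r + m + 1 + 4r < g$ units of genus, so the union is sparse.
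The fence guards $y$ by (S2).  By Lemma~\ref{Rigid}(1) no curve of
$Q(x_{N-1})$ is isotopic to $y$, and this gives ($c_{N-1}$).

Now suppose that $x_j$ and $F = F_j$ have been chosen, for some
$j \geq 1$.  Let $e$ be the closed curve of $F$ and let $Y$ be the
closure of $S \setminus Q(x_j)$.  By (S3) the complement of
$\Pi \cup x_j \cup F$ has genus at least
$$g - (m + 4r) \geq m + 4r + 2.$$
So we may make the following additions, in that complement, and still
have a sparse set.  Complete $C_{j-1}$ to a curve $x'$.  Add a closed
curve $e'$.  Finally, extend each post of $F$ across $e$ and onwards to
$e'$.

The extended posts and $e'$ form a fence $F'$.  As $e'$ is disjoint
from $e$, we have $U_{F'}(q) \subset U_F(q)$ for every $q$.  It remains
to move $x'$ and $F'$ far from $y$, as measured in $\cc(Y)$, without
losing these inclusions.

\begin{claim}
\label{Filling}
There is a multicurve $b \subset Y$, disjoint from the posts of $F$,
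which is in minimal position with $e$ and together with $e$ fills $Y$.
\end{claim}

\begin{proof}
Cut $Y$ along $e$ to obtain $Y'$, with new boundary components $e_1$
and $e_2$.  The complement of the posts in $Y'$ is connected and has
genus at least two.  Join each component of $\bdy Y$ which has no post
to $e_1$ by an extra post.  The complement stays connected and keeps
its genus.  Let $A$ be a regular neighborhood in $Y'$ of $\bdy Y$ and
all of the posts.  It is a union of annuli, one for each component of
$\bdy Y$.  Let $W$ be the closure of $Y' \setminus A$.

The frontier of $A$ consists of arcs with endpoints in $e_1 \cup e_2$.
These are essential in $Y'$, because a disk can contain neither $W$ nor
a component of $A$.  Every boundary component of $W$ meets
$e_1 \cup e_2$.  So we may cut $W$ down to a disk along nonseparating
arcs with endpoints in $e_1 \cup e_2$.  Begin with one arc from $e_1$
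to itself and one from $e_2$ to itself.

Take two parallel copies of each frontier arc and of each cutting arc.
Add copies of one of the two initial cutting arcs until $e_1$ and $e_2$
carry equally many endpoints.  Slide the endpoints along $e_1$ and
$e_2$ so that they match when $Y'$ is reglued, letting the ends of the
posts slide with them.  Then the arcs form a multicurve $b$ missing the
slid posts.  All of the arcs are essential in $Y'$, so $b$ is in
minimal position with $e$.  By construction $e \cup b$ fills $Y$.

It remains to ensure that no post really needs to move.  Slide only
along $e_2$; this suffices to match the endpoints.  It does not disturb
the posts provided that they all end on $e_1$.  We may assume this from
the outset: when making a fence, either at the start or by extension,
we let all posts arrive on the same side of its closed curve.
\end{proof}

Let $\tau$ be the right Dehn twist about $e$, let $\rho$ be the left
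Dehn twist about $b$, and let $\psi = \tau\rho$.  Support the twists in
thin annuli inside of $Y$.  Let $\lift\tau$, $\lift\rho$, and
$\lift\psi$ be the lifts which fix $\lift\Pi$ pointwise.

Recall how such a lift acts at infinity.  On each region between the
lifts of the twisting annuli it is a product of translations, all with
the same sense, along the lifts separating that region from $\lift\Pi$.
Consider a lift of a twisting curve which is not separated from
$\lift\Pi$ by any other.  The interval it cuts off is preserved, with
endpoints fixed, and all points of the interval move weakly in one
direction.  Orient the circle so that this direction is clockwise for
$\lift\tau$.  It is then counterclockwise for $\lift\rho$.

\begin{claim}
\label{Trapped}
If $s$ is sufficiently large then
$\lift\psi^{\,t} \lift\tau^{\,s} (U_{F'}(q)) \subset U_F(q)$ for every
$q$ and every $t \geq 0$.
\end{claim}

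\begin{proof}
Fix $q$ and let $u$ be the clockwise endpoint of $U = U_F(q)$.  Follow
the post from $\lift\Pi$ to $e(q)$ and then follow $e(q)$ towards $u$.
Let $\lift{b}$ be the first lift of a component of $b$ met by this
path.  No other lift of $b$ separates it from $\lift\Pi$.  Since $b$
misses the post, $\lift{b}$ crosses $e(q)$, and it does so exactly
once.  So the interval $V$ which $\lift{b}$ cuts off from $\lift\Pi$
contains $u$ in its interior and misses the other endpoint of $U$.

Thus $U \cap V$ is an interval.  Its clockwise endpoint is $u$ and its
counterclockwise endpoint is that of $V$.  The map $\lift\tau$
preserves $U$ and moves points clockwise, so it sends $U \cap V$ into
itself.  The map $\lift\rho$ preserves $V$ and moves points
counterclockwise, so it does the same.  Hence so does $\lift\psi$.

The line $e'(q)$ lies in the region immediately beyond $e(q)$, where
$\lift\tau$ acts as a translation along $e(q)$ towards $u$.  By (S1)
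the lines $e'(q)$ and $e(q)$ share no endpoint.  So
$\lift\tau^{\,s}(U_{F'}(q))$ lies in $U \cap V$ for all large $s$.
\end{proof}

Fix such an $s$.  By ($c_j$) the curve $y$ is not isotopic into
$Q(x_j)$, so it cuts $Y$.  By Theorem~\ref{Penner} we may choose $t$ so
that $\varphi = \psi^t \tau^s$ satisfies
$$d_Y(\varphi(e'), y) > 2M.$$
Set $x_{j-1} = \varphi(x')$ and $F_{j-1} = \varphi(F')$.  The map
$\varphi$ is the identity on $Q(x_j)$.  So $x_{j-1}$ meets $\Pi$ in
$C_{j-1}$ and ($a_{j-1}$) holds.  Claim~\ref{Trapped} shows that
$F_{j-1}$ guards $y$, giving ($b_{j-1}$).

\begin{claim}
The statement ($c_{j-1}$) holds.
\end{claim}

\begin{proof}
Let $c \subset Q(x_{j-1})$ be a curve.  By Lemma~\ref{Rigid}(1) it cuts
$Y$.  It is disjoint from $\varphi(e')$, so
Theorem~\ref{BoundedImage} gives $d_Y(c, \varphi(e')) \leq M$.  Hence
$d_Y(c, y) > M$.  By Theorem~\ref{BoundedImage} again, any geodesic
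from $c$ to $y$ has a vertex $c'$ which does not cut $Y$.  Then
$c' \neq c$ and $c'$ is isotopic into $Q(x_j)$.  By ($c_j$),
$$d(c, y) = d(c, c') + d(c', y) \geq 1 + (N - j).$$
Equality forces $c'$ to be the second vertex and, as noted above, to
equal $x_j$.
\end{proof}

This completes the induction and the proof of
Proposition~\ref{Realization}.

\section{Proof of the lower bounds}
\label{ProvingExamples}

We repeat the statement and then give a sequence of diagrams for each
case.

\begin{theorem}
\label{Examples}
Fix $n \geq 3$.  In each case below there are nonseparating curves $x$
and $y$ at distance $n$, joined by just one geodesic, whose first step
$z$ has the stated property.
\begin{enumerate}
\item
If $2 \leq h \leq n - 1$ and $g \geq 2h + 10$: some reference arc
$\alpha$ has $i(z, \alpha) = h$.
\item
If $k \geq 1$ and $g \geq 20k + 2$: every $y$-determined basis $B$ has
$|z|_B \geq k + 1$.
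\item
If $1 \leq h \leq \min\{n - 2, 2k\}$ and $g \geq 12k + 2$: some
$y$-determined basis $B$ has $|z|_B \geq hk$.
\end{enumerate}
\end{theorem}

In every case we apply Proposition~\ref{Realization}, with $N = n$ or
$N = n + 1$, and take $x = x_0$, $z = x_1$, and $y = x_n$.  Conclusion
(1) of the proposition shows that these curves are nonseparating.
Conclusion (2) shows that $x_0, \ldots, x_n$ is the only geodesic from
$x$ to $y$.

\subsection{Capped chords}

Identify $\Pi$ with a Euclidean rectangle.  Except in $C_0$, all chords
will be straight segments.  Certain chords of $C_N$ will be {\em
capped}.  The diagram $C_0$ consists of a very small semicircle about
each endpoint of each capped chord.  The {\em middle} of a capped chord
is the portion between its two semicircles.  This is a properly
embedded arc in $S_x$.

\begin{claim}
\label{Middles}
The middle $\alpha$ of a capped chord is a stack of $x_N$, and is in
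minimal position with $z$.
\end{claim}

\begin{proof}
The lines of the two semicircles are distinct, by (S2).  They are
joined by a lift of $\alpha$, so they lie in the boundary of a single
lift of $S_x$.  By conclusion (3) of Proposition~\ref{Realization} the
endpoints of the line of the capped chord link the endpoints of both.
So after $x_N$ is put in minimal position with $x$ this line still
crosses both.  The segment between the crossings projects to an arc of
$x_N$ which is homotopic, and thus isotopic, to $\alpha$.

By (S2) distinct chords of $C_1$ have distinct lines.  So no lift of
$z$ meets a lift of $\alpha$ twice.  As $z$ is disjoint from $x$, this
proves the second statement.
\end{proof}

When $N = n + 1$ the curve $x_N$ is disjoint from $y$.  In this case
Claim~\ref{Middles} implies that $y$ can be put in minimal position
with $x$ so as to miss all of the middles.  That is, they are reference
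arcs.

\subsection{A staircase}

Suppose $1 \leq h \leq N - 2$ and $k \geq 1$.  Define diagrams as
follows, keeping all endpoints distinct.
\begin{itemize}
\item
$C_1$ consists of $h$ horizontal chords.
\item
For $2 \leq j \leq h$, the diagram $C_j$ has one horizontal chord
between each adjacent pair of chords of $C_{j-1}$.
\item
For $h < j \leq N - 2$, the diagram $C_j$ is a single horizontal chord.
\item
$C_{N-1}$ is a single very short chord, cutting off a corner of $\Pi$.
\item
$C_N$ consists of $k$ vertical chords, all capped.
\end{itemize}
Each of $C_h, \ldots, C_{N-1}$ has just one chord, so the sequence is
interlaced.  Here $m = \max\{h, 2k\}$ and $r = k$.  By
Claim~\ref{Middles} each of the $k$ middles $\alpha$ has
$i(z, \alpha) = h$.

For case (1) take $N = n + 1$ and $k = 1$.  Then
$2m + 8r + 2 = 2h + 10$, and the middle is the required reference arc.

For case (3) take $N = n$.  Then $2m + 8r + 2 = 12k + 2$, and the
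middles $\alpha_1, \ldots, \alpha_k$ are stacks of $y$.  Every
component of the complement, in $\Pi$, of $C_0$ and the middles reaches
$\bdy\Pi$.  Also $S \setminus (\Pi \cup x)$ is connected.  So
$\alpha_1 \cup \cdots \cup \alpha_k$ does not separate $S_x$.  It
follows that these stacks are distinct and that some maximal tree of
the dual graph avoids their dual edges.  The resulting basis $B$
contains all of the $\alpha_i$.  Thus $|z|_B \geq hk$.

\subsection{A row of blocks}

For case (2) take $N = n + 1$ and $\Pi = [0, 10k + 10] \times [0, 1]$.
We name a vertical chord by its first coordinate.  For each
$i = 1, \ldots, k$:
\begin{itemize}
\item
$C_1$ has vertical chords at $10i - 1$ and $10i + 1$.
\item
$C_2$ has vertical chords at $10i$ and $10i + 5$.
\item
For $3 \leq j \leq N - 1$, the diagram $C_j$ has vertical chords at
$10i - 4 + j/N$ and $10i + 3 + j/N$.
\item
$C_N$ has a capped chord from $(10i - 2, 0)$ to $(10i + 2, 1)$ and an
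uncapped vertical chord at $10i + 4$.
\end{itemize}
For $2 \leq j \leq N$ the chords of $C_{j-1}$ and $C_j$ are disjoint
and alternate from left to right.  So the sequence is interlaced.  Here
$m = r = 2k$, so that $2m + 8r + 2 = 20k + 2$.

By Claim~\ref{Middles} the middles are $k$ disjoint reference arcs,
each in minimal position with $z$ and meeting it twice.  Form the graph
$\Theta$ of Lemma~\ref{LengthBounds}(2).  Its intersection with $\Pi$
is a forest, so every component of $\Pi \setminus \Theta$ reaches
$\bdy\Pi$.  As $S \setminus (\Pi \cup z)$ is connected, so is
$S \setminus \Theta$.  The lemma gives $|z|_B \geq k + 1$ for every
$y$-determined basis $B$.  This finishes the proof of
Theorem~\ref{Examples}.

\vspace{2mm}
Two finer points are not decided by our methods.

\begin{question}
Corollary~\ref{NoGenerator} requires genus at least $14$.  What is the
smallest genus in which its conclusion holds?  In genus two, is some
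$y$-determined free generator always a first step?
\end{question}

\begin{question}
We have made no attempt to optimize the constant in
Theorem~\ref{Uniform}.  What is its least possible value?
\end{question}

\end{document}
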